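\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\upd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\re}{re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{The reciprocal Mahler ensembles via Green's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60B20, 60G55, 33C45, 11C08}

\begin{abstract}
We consider the point processes formed by the roots of random reciprocal polynomials of bounded Mahler measure. Sinclair and Yattselev identified the skew-orthogonal polynomials of the real process by computing skew moments and summing series of Gamma functions, and deduced the limits of its kernel. We show that one application of Green's formula reduces their theorem to the orthogonality of the Legendre polynomials. The same argument expresses the matrix kernel through a single weighted sum of Christoffel--Darboux kernels. This gives short proofs of the exterior, bulk and edge limits and of the count of real roots. One estimate, for the number of real roots outside $[-2,2]$, is corrected in the regime where the exponent of the weight grows faster than the degree.
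\end{abstract}

\maketitle

\section{Introduction}

We revisit two ensembles of random polynomials, one complex and one real, that were solved by Sinclair and Yattselev in \cite{SY}. Let $r(z):=\sqrt{z^2-4}$ be the branch holomorphic off $[-2,2]$ with $r(z)/z\to1$ at infinity, and put
\[
\Phi(z):=\frac{z+r(z)}2,\qquad \phi(z):=|\Phi(z)|^{-s}.
\]
Thus $r\Phi'=\Phi$, and $\phi$ extends continuously by $1$ to $[-2,2]$. Choose a monic polynomial of degree $N<s$, with roots $z_1,\dots,z_N$, according to a density on its coefficient space. The density proportional to $\prod\phi^2(z_n)$ on $\C^N$ gives the \emph{complex reciprocal Mahler ensemble}, and the one proportional to $\prod\phi(z_n)$ on $\R^N$ gives the \emph{real} ensemble.

All the results of \cite{SY} on the real ensemble rest on \cite[Theorem~2.1]{SY}, which identifies its skew-orthonormal polynomials. The proof given there expands ultraspherical polynomials in the Chebyshev basis, evaluates the skew moments of that basis, and establishes two Gamma function summations by partial fractions. We need none of these steps. For a suitable differential operator $L$, the function $\Phi^{-s}Lq$ has an explicit primitive for every polynomial $q$. Green's formula then moves the planar part of the skew inner product to the real line, where it cancels against a term of the linear part. What survives is an integral over $[-2,2]$ that does not involve $s$. The whole proof is in Section~\ref{sec:main}. The later sections derive the other theorems of \cite{SY}, with one correction, and no result of that paper is used.

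Several ideas are borrowed. For the classical weights on the line, Adler, Forrester, Nagao and van Moerbeke \cite{AFNM} use a first order operator to pass from the skew inner product to a symmetric one. Our limiting case $s=\infty$ is a Jacobi orthogonal ensemble, covered by \cite{AFNM,NW}. In the partly symmetric real Ginibre ensemble, Forrester and Nagao \cite{FN} integrate by parts and obtain recurrences for the linear and planar skew moments in which the integrals over $\R$ cancel. Our operator $L$ multiplies the Chebyshev polynomial $U_{n-1}$ by $1-n^2/s^2$, and it was suggested by the appearance of this factor in the formulas of \cite{SY}. I have not found Lemma~\ref{lem:green} or Theorem~\ref{thm:sum} in the literature.

\subsection{Mahler Measure}

The Mahler measure of $a\prod(z-\alpha_n)$ is $|a|\prod\max\{1,|\alpha_n|\}$. If $f(z)=a\prod_{n=1}^N(z-z_n)$, then $z^Nf(z+1/z)$ is reciprocal and its Mahler measure is $|a|\prod|\Phi(z_n)|$. Choosing $f$ uniformly subject to this quantity being at most $1$ produces the above ensembles with $s=N+1$. The volumes of such sets of polynomials were computed by Chern and Vaaler \cite{CV} and, in the reciprocal case, by Sinclair \cite{S}. The non-reciprocal ensembles are treated in \cite{SY12,SY15}.

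\subsection{Determinantal and Pfaffian Point Processes}

Write $\mu_\R,\mu_\C$ for the Lebesgue measures. The complex ensemble is determinantal with kernel $K_{N,s}(z,w)=\phi(z)\phi(w)\widetilde K_{N,s}(z,w)$, where $\widetilde K_{N,s}$ is the reproducing kernel for polynomials of degree less than $N$ in $L^2(\phi^2\mu_\C)$.

For the real ensemble, $N$ is always even, as in \cite{SY}. Define
\[
\epsilon f(z):=\begin{cases}\frac12\int_\R f(t)\sgn(t-z)\,\upd t, & z\in\R,\\ \ii\sgn(\im z)f(\bar z), & z\notin\R,\end{cases}
\]
so that $(\epsilon f)'=-f$ on $\R$. For polynomials of degree less than $s-1$, set
\begin{equation}\label{skew}
\la f|g\ra:=\int\big[f\phi\,\epsilon(g\phi)-\epsilon(f\phi)\,g\phi\big]\,\upd(\mu_\R+\mu_\C).
\end{equation}
Polynomials $\pi_n$ of degree $n$ are \emph{skew-orthonormal} if $\la\pi_{2n}|\pi_{2m+1}\ra=\delta_{nm}$ and $\la\pi_n|\pi_m\ra=0$ whenever $n+m$ is even. Given such a family, let
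\begin{equation}\label{kappa}
\kappa_{N,s}(z,w):=2\phi(z)\phi(w)\sum_{j=0}^{N/2-1}\big(\pi_{2j}(z)\pi_{2j+1}(w)-\pi_{2j}(w)\pi_{2j+1}(z)\big).
\end{equation}
By \cite{BS}, the real ensemble is Pfaffian with matrix kernel
\[
\begin{bmatrix}\kappa_{N,s}(z,w)&\kappa_{N,s}\epsilon(z,w)\\ \epsilon\kappa_{N,s}(z,w)&\epsilon\kappa_{N,s}\epsilon(z,w)+\frac12\sgn(z-w)\end{bmatrix}.
\]
Here $\epsilon$ on the left acts in $z$, $\epsilon$ on the right acts in $w$, and $\sgn$ vanishes off $\R$. In particular, the density of real roots is $\kappa_{N,s}\epsilon(x,x)$. We remove the weights by writing $\kappa_{N,s}(z,w)=\phi(z)\phi(w)\tilde\kappa_{N,s}(z,w)$ and $\kappa_{N,s}\epsilon(z,y)=\phi(z)\widetilde{\kappa_{N,s}\epsilon}(z,y)$.

\subsection{Legendre Polynomials}

We collect here the textbook facts that will be used, see \cite[Chapters~III and~IV]{Sz}. Let $C_k^{(\alpha)}$ be the ultraspherical polynomials in their standard normalization. Then $p_k(z):=C_k^{(1/2)}(z/2)$ is the Legendre polynomial for $[-2,2]$. It has the parity of $k$, its zeros lie in $(-2,2)$, $p_k(2)=1$, and
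\begin{equation}\label{leg1}
\begin{gathered}
\int_{-2}^2p_jp_k\,\upd x=\frac{4\delta_{jk}}{2k+1},\qquad \big((z^2-4)p_k'\big)'=k(k+1)p_k,\\
C_k^{(3/2)}(z/2)=2p_{k+1}'=zp_k'+(k+1)p_k.
\end{gathered}
\end{equation}
Nothing else is needed for Theorem~\ref{thm:main}. For the kernels we also use, with $p_{-1}:=0$,
\begin{equation}\label{leg2}
\begin{gathered}
(2k+1)p_k=2(p_{k+1}-p_{k-1})',\qquad (z^2-4)p_k'=k(zp_k-2p_{k-1}),\\
(2k+1)zp_k=2(k+1)p_{k+1}+2kp_{k-1},
\end{gathered}
\end{equation}
and the Christoffel--Darboux formula
\begin{equation}\label{CD}
W_n(z,w):=p_{n-1}(z)p_n(w)-p_n(z)p_{n-1}(w)=\frac{2(w-z)}n\,\mathcal K_n(z,w),
\end{equation}
where $\mathcal K_n(z,w):=\sum_{j<n}\frac{2j+1}4p_j(z)p_j(w)$. Finally, the formulas of Laplace--Heine, Laplace and Mehler--Heine \cite[Theorems~8.21.1, 8.21.2, 8.1.1]{Sz} read
\begin{align}
\sqrt{\pi n}\,\Phi^{-n}(z)p_n(z)&\to\sqrt{\Phi'(z)}, && z\in\overline\C\setminus[-2,2],\label{LH}\\
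\sqrt{\tfrac12\pi n\sin\theta}\,p_n(2\cos\theta)&=\cos\big((n+\tfrac12)\theta-\tfrac\pi4\big)+o(1), && \theta\in(0,\pi),\label{Lap}\\
p_n(2-a^2/n^2)&\to J_0(a), && a\in\C.\label{MH}
\end{align}
All three hold locally uniformly, and $J_\nu$ denotes the Bessel function of the first kind.

\section{Main Results}

From now on $s\ge N+1$. In all limits $s$ depends on $N$ in such a way that
\[
s-N\to c\in[1,\infty]\qquad\text{and}\qquad N/s\to\lambda\in[0,1].
\]
We abbreviate $\ell_n:=1-n^2/s^2$ and $\Lambda(t):=1-\lambda^2t^2$. Apart from Theorem~\ref{thm:sum} and the correction in \eqref{Eout}, the statements of this section are due to \cite{SY}.

\subsection{Orthogonal and Skew-Orthogonal Polynomials}

The complex case is immediate. Let $U_{n-1}=(\Phi^n-\Phi^{-n})/r$ be the Chebyshev polynomials of the second kind. Under $u=\Phi(z)$, the form $U_{n-1}\upd z$ becomes $(u^n-u^{-n})\upd u/u$. Polar coordinates in $|u|>1$ then show that these polynomials are orthogonal in $L^2(\phi^2\mu_\C)$, with squared norms $\frac\pi{s-n}+\frac\pi{s+n}$. Hence, as in \cite{SY12},
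\begin{equation}\label{K}
\widetilde K_{N,s}(z,w)=\frac s{2\pi}\sum_{n=1}^N\ell_nU_{n-1}(z)U_{n-1}(\bar w).
\end{equation}
The real case is the central result.

\begin{theorem}\label{thm:main}
The following polynomials, taken for all degrees less than $s-1$, are skew-orthonormal with respect to \eqref{skew}:
\[
\begin{aligned}
\pi_{2n}(z)&=\frac{4n+3}{16}C_{2n}^{(3/2)}\Big(\frac z2\Big),\\
\pi_{2n+1}(z)&=\Big(1-\frac{(2n+1)^2}{s^2}\Big)C_{2n+1}^{(1/2)}\Big(\frac z2\Big)-\frac1{s^2}C_{2n+1}^{(3/2)}\Big(\frac z2\Big).
\end{aligned}
\]
\end{theorem}

The proof also yields a real counterpart of \eqref{K}, which allows all entries of the matrix kernel to be handled at once.

\begin{theorem}\label{thm:sum}
Let
\[
Q_{N,s}(z,w):=\frac12\sum_{n=1}^N\ell_nW_n(z,w)=(w-z)\sum_{n=1}^N\frac{\ell_n}n\mathcal K_n(z,w).
\]
For $x,y\in[-2,2]$ and $z,w\in\C$,
\begin{gather*}
\epsilon\kappa_{N,s}\epsilon(x,y)=Q_{N,s}(x,y),\qquad \widetilde{\kappa_{N,s}\epsilon}(z,y)=-\partial_zQ_{N,s}(z,y),\\
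\tilde\kappa_{N,s}(z,w)=\partial_z\partial_wQ_{N,s}(z,w).
\end{gather*}
\end{theorem}

\subsection{Exterior Asymptotics}

Put $G(u):=\big[1+\frac{c^{-1}}{u-1}\big]\frac1{u-1}$. The root $\sqrt{u^2-1}$ is taken holomorphic off $[-1,1]$ and positive for $u>1$.

\begin{theorem}\label{thm:ext}
Locally uniformly for $z,w\notin[-2,2]$,
\begin{align*}
\frac{\widetilde K_{N,s}(z,w)}{(s-N)\big(\Phi(z)\overline{\Phi(w)}\big)^N}&\to\frac{1+\lambda}{2\pi}\,G\big(\Phi(z)\overline{\Phi(w)}\big)\Phi'(z)\overline{\Phi'(w)},\\
\frac{\tilde\kappa_{N,s}(z,w)}{(s-N)\big(\Phi(z)\Phi(w)\big)^N}&\to\frac{\lambda(1+\lambda)}{2\pi}\,G\big(\Phi(z)\Phi(w)\big)\frac{\Phi'(z)\Phi'(w)\big(\Phi(w)-\Phi(z)\big)}{\sqrt{\Phi^2(z)-1}\sqrt{\Phi^2(w)-1}}.
\end{align*}
\end{theorem}

When $c<\infty$, let $\upd\sigma(u):=|u|^{-c}\upd u/\sqrt{u^2-1}$, and for $x,y\in\R\setminus[-2,2]$ let
\begin{multline*}
F(x,y):=\frac c\pi\int_{\sgn(x)\infty}^{\Phi(x)}\bigg(\int_{\sgn(y)\infty}^{\Phi(y)}G(uv)(v-u)\,\upd\sigma(v)\bigg)\upd\sigma(u)\\
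+\frac{\Gamma(\frac{c+1}2)}{\sqrt\pi\,\Gamma(\frac c2)}\bigg(\sgn(x)\int_{\sgn(y)\infty}^{\Phi(y)}\upd\sigma-\sgn(y)\int_{\sgn(x)\infty}^{\Phi(x)}\upd\sigma\bigg).
\end{multline*}
The resulting formula for $\partial_xF$ makes sense for complex $x$, and the one for $\partial_yF$ makes sense for complex $y$.

\begin{theorem}\label{thm:mat}
If $c<\infty$, then locally uniformly for $x,y\in\R\setminus[-2,2]$ and $z,w\notin[-2,2]$,
\begin{align*}
\epsilon\kappa_{N,s}\epsilon(x,y)&\to F(x,y),\\
\big(|\Phi(z)|/\Phi(z)\big)^N\kappa_{N,s}\epsilon(z,y)&\to-(\partial_xF)(z,y),\\
\big(|\Phi(w)|/\Phi(w)\big)^N\epsilon\kappa_{N,s}(x,w)&\to-(\partial_yF)(x,w).
\end{align*}
\end{theorem}

\subsection{Scaling Limits in the Real Bulk}

For $x\in(-2,2)$ write $\omega:=(4-x^2)^{-1/2}$. The local coordinates at $x$ and at the endpoint $2$ are
\[
x_{N,a}:=x+\frac a{N\omega}\qquad\text{and}\qquad y_{N,a}:=2-\frac{a^2}{N^2}.
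\]

\begin{proposition}\label{prop:phi}
Both $\phi(x_{N,a})$ and $\phi(y_{N,a})$ tend to $e^{-|\im a|/\lambda}$, locally uniformly in $x\in(-2,2)$ and $a\in\C$. If $\lambda=0$, then $a$ is restricted to $\C\setminus\R$ and the limit is $0$.
\end{proposition}

\begin{theorem}\label{thm:bulk}
Locally uniformly in $x\in(-2,2)$ and in $a,b$,
\begin{align}
\frac{\widetilde K_{N,s}(x_{N,a},x_{N,b})}{sN\omega^2}&\to\frac1\pi\int_0^1\Lambda(t)\cos\big((\bar b-a)t\big)\upd t, && a,b\in\C,\label{b0}\\
\frac{\tilde\kappa_{N,s}(x_{N,a},x_{N,b})}{N^2\omega^2}&\to\frac1\pi\int_0^1t\Lambda(t)\sin\big((b-a)t\big)\upd t, && a,b\in\C,\label{b1}\\
\frac{\widetilde{\kappa_{N,s}\epsilon}(x_{N,a},x_{N,b})}{N\omega}&\to\frac1\pi\int_0^1\Lambda(t)\cos\big((b-a)t\big)\upd t, && a\in\C,\ b\in\R,\label{b2}\\
\epsilon\kappa_{N,s}\epsilon(x_{N,a},x_{N,b})&\to\frac1\pi\int_0^1\frac{\Lambda(t)}t\sin\big((b-a)t\big)\upd t, && a,b\in\R.\label{b3}
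\end{align}
\end{theorem}

\subsection{Scaling Limits at the Real Edge}

By symmetry it is enough to look at the endpoint $2$. Define
\begin{align*}
\mathbb J_{2,2}(u,v)&:=uJ_1(u)J_0(v)-vJ_1(v)J_0(u),\\
\mathbb J_{1,2}(u,v)&:=\partial_u\mathbb J_{2,2}=uJ_0(u)J_0(v)+vJ_1(v)J_1(u),\\
\mathbb J_{1,1}(u,v)&:=\partial_v\mathbb J_{1,2}=vJ_0(v)J_1(u)-uJ_0(u)J_1(v),
\end{align*}
where the derivatives are computed from $J_0'=-J_1$ and $(uJ_1)'=uJ_0$.

\begin{theorem}\label{thm:edge}
Locally uniformly in $a,b$,
\begin{align}
\frac{\widetilde K_{N,s}(y_{N,a},y_{N,b})}{sN^3}&\to\frac1{2\pi a\bar b}\int_0^1\Lambda(t)\sin(at)\sin(\bar bt)\,\upd t, && a,b\in\C,\label{e0}\\
\frac{\tilde\kappa_{N,s}(y_{N,a},y_{N,b})}{N^4}&\to\frac1{8ab}\int_0^1t\Lambda(t)\mathbb J_{1,1}(at,bt)\,\upd t, && a,b\in\C,\label{e1}\\
\frac{\widetilde{\kappa_{N,s}\epsilon}(y_{N,a},y_{N,b})}{N^2}&\to\frac1{4a}\int_0^1\Lambda(t)\mathbb J_{1,2}(at,bt)\,\upd t, && a\in\C,\ b\in\R,\label{e2}\\
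\epsilon\kappa_{N,s}\epsilon(y_{N,a},y_{N,b})&\to\frac12\int_0^1\frac{\Lambda(t)}t\mathbb J_{2,2}(at,bt)\,\upd t, && a,b\in\R.\label{e3}
\end{align}
\end{theorem}

\subsection{Expected Number of Real Zeros}

Let $N_{\mathsf{in}}$ and $N_{\mathsf{out}}$ count the roots of the real ensemble in $[-2,2]$ and in $\R\setminus(-2,2)$. We write $\asymp$ when the ratio of the two sides lies between positive absolute constants.

\begin{theorem}\label{thm:count}
We have
\begin{align}
E[N_{\mathsf{in}}]&=N\Big[1-\frac{(N+1)(2N+1)}{6s^2}\Big],\label{Ein}\\
E[N_{\mathsf{out}}]&\asymp-\log\big(1-N^2/s^2\big).\label{Eout}
\end{align}
\end{theorem}

The arXiv version of \cite{SY} has $-\log(1-N/s)$ in \eqref{Eout}. The two expressions are comparable when $N/s$ stays away from zero, so that statement is recovered for $\lambda>0$. It does not hold for $\lambda=0$, where the true order is $N^2/s^2$. As a check, \eqref{Ein} alone gives $E[N_{\mathsf{out}}]\le N-E[N_{\mathsf{in}}]=O(N^3/s^2)$, which is $o(N/s)$ for $s=N^3$.

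\section{Proofs}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Let $\chi$ be the indicator function of $[-2,2]$. For a real polynomial $q$, set
\[
Aq:=r(rq)'=(z^2-4)q'+zq,\qquad Lq:=q-\frac{(Aq)'}{s^2},\qquad H:=\frac{Aq+srq}{s^2}.
\]
The function $H$ is continuous on the closure of the upper half-plane $\C_+$. Let $h$ be the real part of its boundary values on $\R$. Since $r$ is imaginary on $[-2,2]$ and real elsewhere on $\R$, we have $h=s^{-2}Aq$ on $[-2,2]$ and $h=H$ outside.

\begin{lemma}\label{lem:green}
Let $f,q$ be real polynomials of degree less than $s-1$. Then on $\R$
\begin{equation}\label{line}
\phi Lq=\chi q-(\phi h)',\qquad \epsilon(\phi Lq)=\epsilon(\chi q)+\phi h,
\end{equation}
the first identity holding away from $\pm2$. Moreover,
\begin{equation}\label{key}
\la f|Lq\ra=2\int_\R f\phi\,\epsilon(\chi q)\,\upd x.
\end{equation}
\end{lemma}

\begin{proof}
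From $Aq/r=(rq)'$ we get $H'-sH/r=-Lq$. As $\Phi'/\Phi=1/r$, this says that
\begin{equation}\label{prim}
(\Phi^{-s}H)'=-\Phi^{-s}Lq
\end{equation}
for any branch of $\Phi^{-s}$. The first identity in \eqref{line} is \eqref{prim} when $|x|>2$, and it is the definition of $L$ when $|x|<2$. The function $\phi h$ is continuous and vanishes at $\pm\infty$, so $\epsilon\big((\phi h)'\big)=-\phi h$. This gives the second identity.

For a real polynomial $g$, the antisymmetry of $\epsilon$ on $\R$ and the symmetry $z\mapsto\bar z$ turn \eqref{skew} into
\begin{equation}\label{split}
\la f|g\ra=2\int_\R f\phi\,\epsilon(g\phi)\,\upd x+\re\Big(4\ii\int_{\C_+}f\bar g\phi^2\,\upd\mu_\C\Big).
\end{equation}
Take $g=Lq$ and consider $u:=f\overline H\phi^2=(f\Phi^{-s})\overline{(\Phi^{-s}H)}$. It is continuous on $\overline{\C_+}$ and is $o(1/|z|)$ at infinity. By \eqref{prim}, $\partial_{\bar z}u=-f\bar g\phi^2$ in $\C_+$. Green's formula $2\ii\int_{\C_+}\partial_{\bar z}u\,\upd\mu_\C=\int_\R u\,\upd x$ therefore shows that the second term in \eqref{split} equals $-2\int_\R fh\phi^2\upd x$. By \eqref{line}, the first term equals $2\int_\R f\phi\,\epsilon(\chi q)\upd x+2\int_\R fh\phi^2\upd x$. Their sum is \eqref{key}.
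\end{proof}

We can now prove the theorem. By \eqref{leg1},
\[
(Ap_k)'=k(k+1)p_k+zp_k'+p_k=k^2p_k+C_k^{(3/2)}(z/2).
\]
Hence the polynomials in the statement are
\begin{equation}\label{pi}
\pi_{k-1}=\frac{2k+1}8\,p_k',\qquad \pi_k=Lp_k,\qquad k\text{ odd}.
\end{equation}
They have the right degrees because $Lz^k=\ell_{k+1}z^k+\cdots$, and each has the parity of its index. The operator $\epsilon$ reverses parity. So for two polynomials of equal parity the integrand in \eqref{skew} is odd, and the product vanishes.

Let $j,k$ be odd. As $p_k$ is odd, $\epsilon(\chi p_k)$ vanishes outside $(-2,2)$, and its derivative inside is $-p_k$. Thus \eqref{key} and an integration by parts give
\[
\la\pi_{j-1}|\pi_k\ra=\frac{2j+1}4\int_{-2}^2p_j'\,\epsilon(\chi p_k)\,\upd x=\frac{2j+1}4\int_{-2}^2p_jp_k\,\upd x=\delta_{jk}.
\]
This proves Theorem~\ref{thm:main}. \qed

\subsection{Proof of Theorem~\ref{thm:sum}}

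By \eqref{leg2}, $(2k+1)Ap_k=2(k+1)^2p_{k+1}-2k^2p_{k-1}$. Consequently, for all $k\ge0$,
\begin{equation}\label{ek}
Lp_k=-e_k',\qquad e_k:=\frac{2(p_{k-1}-p_{k+1})}{2k+1}+\frac{Ap_k}{s^2}=\frac{2(\ell_kp_{k-1}-\ell_{k+1}p_{k+1})}{2k+1}.
\end{equation}
Let $k<N$ be odd. The first summand of $e_k$ vanishes at $2$ and has derivative $-p_k$, so it equals $\epsilon(\chi p_k)$ on $[-2,2]$. Therefore, on this interval,
\begin{equation}\label{eps}
\epsilon(\phi Lp_k)=e_k,\qquad \epsilon(\phi p_k')=-p_k.
\end{equation}
The first equality is \eqref{line}. The second holds because its two sides are odd and have the same derivative. (The first appears in \cite{SY} with an additive constant, which is thus zero.) Now
\[
\frac{2k+1}4\big(e_k(z)p_k(w)-p_k(z)e_k(w)\big)=\frac{\ell_kW_k(z,w)+\ell_{k+1}W_{k+1}(z,w)}2,
\]
and these expressions add up to $Q_{N,s}(z,w)$ as $k$ runs over $1,3,\dots,N-1$. The three formulas follow upon inserting \eqref{pi}, \eqref{ek} and \eqref{eps} into \eqref{kappa}. \qed

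\subsection{Proof of Theorem~\ref{thm:ext}}

Suppose that $|u|\ge\rho>1$, that $d\in\{0,1\}$, and that uniformly bounded functions $g_n$ converge uniformly to $g$. Then, uniformly,
\begin{equation}\label{geom}
\frac s{s-N}\sum_{n=1}^N\ell_n\Big(\frac nN\Big)^dg_nu^{n-N}\to(1+\lambda)\sum_{j\ge0}\Big(1+\frac jc\Big)gu^{-j}=(1+\lambda)\,uG(u)\,g.
\end{equation}
Indeed, put $n=N-j$. The factor $\frac{s\ell_n}{s-N}=\big(1+\frac j{s-N}\big)\big(1+\frac ns\big)$ is at most $2(1+j)$, so dominated convergence applies.

Let $|\Phi(z)|,|\Phi(w)|\ge\rho$. For the complex ensemble, apply \eqref{geom} to \eqref{K} with $d=0$, $u=\Phi(z)\overline{\Phi(w)}$ and
\[
g_n=u^{1-n}U_{n-1}(z)U_{n-1}(\bar w)\to\Phi'(z)\overline{\Phi'(w)}.
\]
For the real ensemble, differentiate \eqref{LH} to get
\begin{equation}\label{LH'}
\sqrt{\pi/n}\,\Phi^{1-n}p_n'\to(\Phi')^{3/2}=\frac{\Phi\Phi'}{\sqrt{\Phi^2-1}}.
\end{equation}
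By the maximum principle, this is uniform on all of $|\Phi|\ge\rho$. Take $u=\Phi(z)\Phi(w)$. Then
\[
g_n:=\frac{\partial_z\partial_wW_n(z,w)}{nu^{n-1}}\to\frac{\Phi'(z)\Phi'(w)\big(\Phi(w)-\Phi(z)\big)}{\pi\sqrt{\Phi^2(z)-1}\sqrt{\Phi^2(w)-1}}.
\]
By Theorem~\ref{thm:sum}, $u^{1-N}\tilde\kappa_{N,s}/(s-N)$ is $N/(2s)$ times the left-hand side of \eqref{geom} with $d=1$. The second limit follows. \qed

\subsection{Proof of Theorem~\ref{thm:mat}}

We begin as in \cite{SY}. For $x\in\R\setminus[-2,2]$, write $\int^x$ for the integral from $\sgn(x)\infty$ to $x$. Then $\epsilon f(x)=-\int^xf-\frac12\sgn(x)\int_\R f$. Since $\int_\R\phi\pi_{2j+1}=0$, we obtain
\begin{equation}\label{outer}
\begin{aligned}
\kappa_{N,s}\epsilon(z,y)&=-\int^y\kappa_{N,s}(z,v)\,\upd v+\sgn(y)\phi(z)V(z),\\
\epsilon\kappa_{N,s}\epsilon(x,y)&=\int^x\!\!\int^y\kappa_{N,s}(u,v)\,\upd v\,\upd u+\sgn(x)\int^y\phi V-\sgn(y)\int^x\phi V,
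\end{aligned}
\end{equation}
where $V:=\sum_{j<N/2}\big(\int_\R\phi\pi_{2j}\big)\pi_{2j+1}$.

The sum $V$ telescopes, as its analog on the line does in \cite{AFNM}. Let $\gamma_k:=\int_\R\phi p_k'$. Integrating \eqref{line} gives $\int_\R\phi Lp_k=\int_{-2}^2p_k=4\delta_{k0}$. By \eqref{ek}, this means that $\ell_1\gamma_1=2$ and $\ell_{k+1}\gamma_{k+1}=\ell_k\gamma_{k-1}$ for $k=2,4,\dots,N-2$. Hence
\begin{align*}
V&=\frac14\sum_{k<N\text{ odd}}\gamma_k\big(\ell_{k+1}p_{k+1}'-\ell_kp_{k-1}'\big)=\frac{\ell_N\gamma_{N-1}}4\,p_N'\\
&=\frac{\ell_2\ell_4\cdots\ell_N}{2\,\ell_1\ell_3\cdots\ell_{N-1}}\,p_N'=\frac{\Gamma(\frac{s-N+1}2)\Gamma(\frac{s+N+2}2)}{s\,\Gamma(\frac{s-N}2)\Gamma(\frac{s+N+1}2)}\,p_N'.
\end{align*}
As $c<\infty$, we have $\lambda=1$. So \eqref{LH'} and $\Gamma(t+\frac12)/\Gamma(t)\sim\sqrt t$ yield
\[
\Phi^{-N}V\to\frac{\Gamma(\frac{c+1}2)}{\sqrt\pi\,\Gamma(\frac c2)}\frac{\Phi'}{\sqrt{\Phi^2-1}}.
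\]

Recall that $s-N\ge1$. On $|\Phi|\ge\rho>1$, the uniformity in \eqref{geom} and \eqref{LH'} gives $|\kappa_{N,s}(z,w)|\le C|\Phi(z)\Phi(w)|^{-2}$ and $|\phi V|\le C|\Phi|^{-2}$, with $C$ independent of $N$. We may thus pass to the limit under the integrals in \eqref{outer}, using Theorem~\ref{thm:ext} and the equality $\Phi^N=|\Phi|^N$ on $\R\setminus[-2,2]$. Taking $\Phi$ as the variable of integration gives the first two limits. The third follows from the second by antisymmetry. \qed

\subsection{Proof of Proposition~\ref{prop:phi}}

Write $x=2\cos\theta$ with $\theta\in(0,\pi)$, so that $1/\omega=2\sin\theta$. Locally uniformly in $x$ and $a$,
\begin{equation}\label{angles}
\begin{aligned}
x_{N,a}&=2\cos\theta_a, & \theta_a&=\theta-a/N+O(N^{-2}),\\
y_{N,a}&=2\cos\eta_a, & \eta_a&=a/N+O(N^{-3}).
\end{aligned}
\end{equation}
It remains to note that $\phi(2\cos\eta)=e^{-s|\im\eta|}$ for all $\eta\in\C$. \qed

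\subsection{Proof of Theorems~\ref{thm:bulk} and~\ref{thm:edge}}

In the complex case, insert $U_{n-1}(2\cos\eta)=\sin n\eta/\sin\eta$ and \eqref{angles} into \eqref{K}. At the edge, $U_{n-1}(y_{N,a})/N=\sin(an/N)/a+o(1)$ uniformly in $n\le N$. So the left-hand side of \eqref{e0} is a Riemann sum for the right-hand side, up to $o(1)$. In the bulk,
\[
U_{n-1}(x_{N,a})U_{n-1}(x_{N,\bar b})=\big(2\omega^2+o(1)\big)\big(\cos n(\theta_a-\theta_{\bar b})-\cos n(\theta_a+\theta_{\bar b})\big),
\]
where the $o(1)$ does not depend on $n$. The first cosine produces a Riemann sum for the integral in \eqref{b0}. The second has bounded partial sums for $n\le N$, and $\ell_n\in[0,1]$ is monotone. By summation by parts it contributes only $O(1/N)$ to \eqref{b0}.

In the real case we average the classical sine and Bessel limits of $W_n$.

\begin{lemma}\label{lem:avg}
Let $f_n$ be entire functions on $\C^2$ with $f_n(0,0)=0$, and let $f_n\to f$ locally uniformly. Then, locally uniformly,
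\[
\sum_{n=1}^N\frac{\ell_n}nf_n\Big(\frac{na}N,\frac{nb}N\Big)\to\int_0^1\frac{\Lambda(t)}tf(at,bt)\,\upd t.
\]
If $f_n\to f$ uniformly in a parameter, with $f$ independent of it, then the conclusion is uniform in that parameter.
\end{lemma}

\begin{proof}
Let $(a,b)$ range over a ball centered at the origin, and let $\delta_n$ be the supremum of $|f_n-f|$ on it. Schwarz's lemma gives $|(f_n-f)(at,bt)|\le t\delta_n$ for $t\in[0,1]$. So replacing $f_n$ by $f$ changes the sum by at most $N^{-1}\sum_{n\le N}\delta_n\to0$. What is left is a Riemann sum of a continuous function.
\end{proof}

\emph{The bulk.} Let $f_n(a,b):=\frac n2W_n(x_{n,a},x_{n,b})$ and $\psi:=(n+\frac12)\theta-\frac\pi4$. For real $a,b$, \eqref{Lap} and \eqref{angles} give
\begin{align*}
f_n(a,b)&=\frac{\cos(\psi-a-\theta)\cos(\psi-b)-\cos(\psi-a)\cos(\psi-b-\theta)}{\pi\sin\theta}+o(1)\\
&=\frac{\sin(b-a)}\pi+o(1),
\end{align*}
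locally uniformly in $x$. To reach complex $a,b$, we use Bernstein's inequality $\sqrt{\sin\theta}\,|p_n(2\cos\theta)|\le\sqrt{2/(\pi n)}$, see \cite[Theorem~7.3.3]{Sz}. It gives $|rp_n|\le2n^{-1/2}$ on $[-2,2]$. By the maximum principle, $|rp_n|\le2n^{-1/2}|\Phi|^{n+1}$ everywhere. Hence the $f_n$ are locally bounded in $\C^2$, locally uniformly in $x$. Vitali's theorem, applied along any sequence of points $x$ in a compact subset of $(-2,2)$, extends the convergence to $\C^2$.

Since $x_{N,a}=x_{n,na/N}$, the sum in Lemma~\ref{lem:avg} is $Q_{N,s}(x_{N,a},x_{N,b})$. It therefore converges to the right-hand side of \eqref{b3}, locally uniformly for complex $a,b$. Such a limit can be differentiated. By Theorem~\ref{thm:sum}, the limit itself gives \eqref{b3}, applying $-\partial_a$ gives \eqref{b2}, and applying $\partial_a\partial_b$ gives \eqref{b1}.

\emph{The edge.} Let $z=y_{n,a}$, $w=y_{n,b}$ and $f_n(a,b):=\frac n2W_n(z,w)$. Differentiating \eqref{MH} shows that $(4-z^2)p_n'(z)\to2aJ_1(a)$. By \eqref{leg2}, $2np_{n-1}=nzp_n+(4-z^2)p_n'$. Hence
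\[
4f_n=n(z-w)p_n(z)p_n(w)+(4-z^2)p_n'(z)p_n(w)-(4-w^2)p_n'(w)p_n(z),
\]
which tends to $2\mathbb J_{2,2}(a,b)$ locally uniformly in $\C^2$. As $y_{N,a}=y_{n,na/N}$, Lemma~\ref{lem:avg} shows that $Q_{N,s}(y_{N,a},y_{N,b})$ converges to the right-hand side of \eqref{e3} for complex $a,b$. These are entire functions of $a^2$ and $b^2$, and the limit can be differentiated in those variables. By Theorem~\ref{thm:sum}, the limit itself gives \eqref{e3}, applying $\frac1{2a}\partial_a$ gives \eqref{e2}, and applying $\frac1{4ab}\partial_a\partial_b$ gives \eqref{e1}. \qed

\subsection{Proof of Theorem~\ref{thm:count}}

By Theorem~\ref{thm:sum}, the density of real roots on $[-2,2]$ is $\sum_{n\le N}\ell_n\mathcal K_n(x,x)/n$. Since $\int_{-2}^2\mathcal K_n(x,x)\upd x=n$, we get $E[N_{\mathsf{in}}]=\sum_{n\le N}\ell_n$, which is \eqref{Ein}.

To prove \eqref{Eout}, let $k<N$ be odd, and let $H_k$ be the function $H$ for $q=p_k$. In what follows, integrals in $x$ are over $(2,\infty)$. On this ray $\epsilon(\phi Lp_k)=\phi H_k$ by \eqref{line}. Moreover, $H_k(2)=2/s^2$ and $\epsilon(\phi p_k')(2)=-1$. The density of real roots is even, so \eqref{pi} and an integration by parts give
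\[
E[N_{\mathsf{out}}]=\sum_{k<N\text{ odd}}\frac{2k+1}2\int\big[\phi^2H_kp_k'+(\phi H_k)'\epsilon(\phi p_k')\big]\upd x=\sum_{k<N\text{ odd}}(2k+1)B_k,
\]
where $B_k:=s^{-2}+\int\phi^2H_kp_k'\,\upd x$. We have $s^2H_kp_k'=(rp_k')^2+\frac12(x+sr)(p_k^2)'$. Integrate the last term by parts, using $\phi'=-s\phi/r$ and $r'=x/r$. The boundary term cancels $s^{-2}$, and
\[
s^2B_k=\int\phi^2\Big[(rp_k')^2+\Big(s^2-\frac12+\frac{sx}{2r}\Big)p_k^2\Big]\upd x.
\]

Put $x=2\cosh\zeta$ and $X_k:=\int\phi^2p_k^2\,\upd x$. Laplace's integral \cite[Section~4.8]{Sz} reads
\begin{equation}\label{Lint}
p_k(x)=\frac2\pi\int_0^{\pi/2}\big(e^\zeta\cos^2t+e^{-\zeta}\sin^2t\big)^k\upd t.
\end{equation}
It shows that $rp_k'=\partial_\zeta p_k\le kp_k$. Also $p_k'\ge0$ for $x\ge2$, whence
\[
\int\phi^2p_k^2\,\frac xr\,\upd x=-\int r\,(\phi^2p_k^2)'\,\upd x\le2sX_k.
\]
It follows that $X_k/2\le B_k\le3X_k$.

It remains to estimate $X_k$. Let $\tau:=1-e^{-2\zeta}$. The integrand in \eqref{Lint} is $e^{k\zeta}(1-\tau\sin^2t)^k$, and
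\[
1-k\tau t^2\le(1-\tau\sin^2t)^k\le e^{-4k\tau t^2/\pi^2}.
\]
Using the lower bound only for $t\le(1+k\tau)^{-1/2}$, we get $p_k^2\asymp e^{2k\zeta}/(1+k\tau)$. Set $m(\zeta):=\tau/(1+k\tau)$ and $\nu:=2s-2k-1\ge3$. The function $m$ is increasing and concave with $m(0)=0$, and $\upd x=e^\zeta\tau\,\upd\zeta$. Therefore
\[
X_k\asymp\int_0^\infty e^{-\nu\zeta}m(\zeta)\,\upd\zeta\asymp\frac{m(1/\nu)}\nu\asymp\frac1{\nu(\nu+k)}\asymp\frac1{s^2-k^2}.
\]
Finally, $s-k\ge2$ implies that $s^2-t^2\asymp s^2-k^2$ for $|t-k|\le1$. Hence
\[
E[N_{\mathsf{out}}]\asymp\sum_{k<N\text{ odd}}\frac k{s^2-k^2}\asymp\int_0^N\frac{2t\,\upd t}{s^2-t^2}=-\log\Big(1-\frac{N^2}{s^2}\Big),
\]
which is \eqref{Eout}. \qed

\end{document}
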